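\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\al}{\alpha}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Hexagons with three ferns in arbitrary position]{Hexagons with Three Ferns in Arbitrary Position: Elliptic Enumeration and the Classification of Product Formulas}
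\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lai (\texttt{arXiv:1905.07119}) counted the lozenge tilings of thirty families of hexagons with three collinear ferns removed, the middle fern lying within $3/2$ units of the center. We give one formula that covers every position of the middle fern and carries a weight built from Jacobi's elliptic functions. It consists of an explicit product and a determinant whose size depends only on the offset. At modulus zero the weight becomes that of Rosengren's enumeration for a single triangular hole (\emph{J. Combin. Theory Ser. A 2016}). We then determine all offsets for which the number of tilings has a simple product formula. There are exactly thirteen. For every other offset, the tiling numbers have prime factors that are arbitrarily large compared with the perimeter.
\end{abstract}

\maketitle

\section{Introduction}

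MacMahon's product formula \cite{Mac} for the lozenge tilings of a hexagon survives the removal of certain holes. Generalizing the answer to a problem of Propp \cite{Propp}, Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} found a product formula for the \emph{cored hexagon}, which has a triangular hole at its center. Ciucu \cite{Ciu} replaced the triangle by a \emph{fern}, a chain of triangles of alternating orientations, and Lai \cite{Lai1} added two ferns attached to the boundary. In \cite{Lai2}, Lai moved the middle fern by $\sqrt3/2$, $1$, $\sqrt7/2$ or $3/2$ units and obtained thirty enumerations. Those at distance $\sqrt3/2$ are simple products, while the others contain a polynomial factor of degree $2$, $3$ or $4$.

The strongest earlier result for general positions is due to Rosengren \cite{Ros1}. He treated one triangular hole placed anywhere in the hexagon, gave one type of lozenge the weight $(q^s+q^{-s})/2$, and obtained a product times a determinant of Askey--Wilson polynomials. The shuffling theorem of Lai and Rohatgi \cite{LR} (see also \cite{Byun1,Byun2,Ful}, and \cite{Lai4} for a recent weighted extension) converts ferns into triangles at the cost of a product. Together these results already yield a closed form for the number of tilings of a three-fern hexagon at any fixed offset. They do not tell us for which offsets this closed form is a product.

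We go beyond them in two directions.

First, Theorem \ref{main} enumerates the three-fern hexagons at every offset under an \emph{elliptic} weight, of the kind introduced by Schlosser \cite{Sch} and by Borodin, Gorin and Rains \cite{BGR}. To our knowledge, tilings with such weights have been enumerated only for regions without interior holes. The weight has a modulus $k$. At $k=0$ it is Rosengren's weight, and our determinant then has half the size of his, rounded up. A further limit counts the tilings of all the regions in \cite{Ciu,Lai1,Lai2}. For nine offsets the elliptic formula is a product (Corollary \ref{prod}).

Second, Theorem \ref{round} shows that the known list of simple product formulas for these regions is complete. The tiling numbers at a given offset have only small prime factors if and only if the middle fern is within $\sqrt3/2$ units of the center. Large prime factors in numerical data are the usual evidence against a product formula. Here we prove that they occur, for each of the infinitely many remaining offsets.

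Several of our tools are borrowed. Cutting along the axis of the ferns is the method of Byun \cite{Byun1,Byun2} and Fulmek \cite{Ful}. The idea of viewing the off-central problem as a polynomial perturbation of a symmetric one comes from \cite{Ros1}. Lemma \ref{semi} is a form of the trapezoid evaluations in \cite{Sch,BGR}. Lemmas \ref{moment} and \ref{gram} are forms of known results on elliptic hypergeometric series \cite{FT,SZ,War,Rains,Ros2}, and we include proofs to fix the normalizations. Identity \eqref{christ} is familiar in random matrix theory \cite{BDS}.

Section 2 defines the regions and states the results. Section 3 contains the proofs.

\section{Precise statement of the main results}

\subsection{The regions and their weights}

Let $\ell$ be a horizontal line of the triangular lattice. A \emph{fern} is a possibly empty chain of lattice triangles whose horizontal sides are consecutive segments of $\ell$ and whose orientations alternate. Its first triangle may point up or down. We place along $\ell$, from left to right, a fern of total length $a$, a gap of length $g_1$, a fern of total length $c$, a gap of length $g_2$, and a fern of total length $b$.

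Let $s$ be the horizontal coordinate, measured from the midpoint of the middle fern. A \emph{site} is the midpoint of a unit segment of $\ell$. Denote by $U$, $D$ and $\cG$ the sets of sites that lie on up-pointing triangles, on down-pointing triangles and in the gaps, respectively. Given $1\le N\le g_1+g_2$, put
\[
n_+=N+|U|,\qquad n_-=N+|D|.
\]
Take the hexagon whose west and east vertices are the two ends of our arrangement, with $n_+$ rows above $\ell$ and $n_-$ rows below it. The region $R$ is this hexagon with the three ferns removed. We write $\M(R)$ for its number of tilings and $\per(R)$ for the perimeter of the hexagon. The \emph{offset} of $R$ is the pair
\[
u=g_2-g_1,\qquad v=(g_2+b)-(g_1+a).
\]

\begin{rmk}
A triangular hole at the west or east corner forces a parallelogram of non-vertical lozenges. After deleting these parallelograms we obtain hexagons in which $\ell$ misses the west and east vertices. So our family includes hexagons with one arbitrarily placed triangle, and it includes the regions of \cite{Ciu,Lai1,Lai2}. In the notation of \cite{Lai2}, $N=z$ and $g_1+g_2=x+z$. (For $N=0$ the region splits into two dented semihexagons, to which Lemma \ref{semi} applies.)

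The distance of the middle fern from its central position is $\frac12\sqrt{u^2-uv+v^2}$. The thirty families of \cite{Lai2} have $u^2-uv+v^2\in\{3,4,7,9\}$. For example, $E^{(1)}$, $F^{(1)}$, $F^{(2)}$ and $F^{(3)}$ have offsets $(2,2)$, $(1,-1)$, $(3,1)$ and $(3,3)$.
\end{rmk}

Fix a modulus $0<k<1$, with complete elliptic integrals $K$ and $K'$. Let $\eta>0$ be so small that all real arguments below lie in $(-K/\eta,K/\eta)$. Set
\[
\kappa=k\eta^2,\qquad X(s)=\frac{\sn(\eta s,k)}{\eta},\qquad Y(s,j)=1-\kappa X(s)X(j).
\]
Choose an integer $t\equiv u+v\pmod 2$ with $|t|\le n_++n_-$, which fixes the vertical position of the weights, and put $j_0=(t+n_--n_+)/2$. The horizontal lattice line $i$ rows above $\ell$ receives the \emph{label} $j_0+3i/2$, for $i\in\mathbb Z$. A vertical lozenge centered at coordinate $s$ on the line with label $j$ has weight
\begin{equation}\label{weight}
\wt(s,j)=\frac{X'(s)}{Y(s,j-\hf)\,Y(s,j+\hf)}.
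\end{equation}
All other lozenges have weight $1$. Let $\M_{k,\eta}(R)$ be the sum, over all tilings of $R$, of the product of the lozenge weights.

As $k\to0$, the weight \eqref{weight} tends to $\cos(\eta s)$, which is Rosengren's weight with $q=e^{\mathrm i\eta}$. As $\eta\to0$, it tends to $1$. Neither limit depends on $t$, so in these limits we may take $t\in\{0,1\}$.

\subsection{The functions in the formula}

We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$, with sets listed in increasing order. Define
\[
\theta(j)=\frac{2X(\hf)}{1-\kappa^2X(\hf)^2X(j)^2},
\]
and define the products $\gamma_m(j)$ by $\gamma_1(j)=1$ and
\[
\gamma_{m+1}(j)=\frac{\gamma_m(j+\frac32)}{\prod_{l=1}^m\theta(j+l+\hf)}\prod_{1\le l<l'\le m}\frac{X(j+l'+\hf)-X(j+l+\hf)}{X(j+l'+1)-X(j+l)}.
\]
For a finite set $S$, put
\[
T_m(S;j)=\frac{\gamma_m(j)\,\Delta(X(S))}{\prod_{s\in S}\prod_{l=1}^{m-1}Y(s,j+l+\hf)}.
\]
Let $F$ be the product of the weights of all vertical lozenges contained in the removed triangles. For $s\in\cG$, let
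\begin{equation}\label{w}
w(s)=\frac{X'(s)\prod_{s'\in U\cup D}|X(s)-X(s')|}{\prod_{l=-n_-}^{n_+-1}Y(s,j_0+l+\hf)}.
\end{equation}

Next, with $\Theta$ denoting Jacobi's theta function, set
\[
\an{x}=e^{\pi\eta^2x^2/(4KK')}\frac{\Theta(\eta x)}{\Theta(0)},\qquad [x]=X(x)\an{x},\qquad \omega=\frac{\mathrm iK'}{\eta}.
\]
The functions $\an x$ and $[x]$ are entire, the first even and the second odd. We write $[x]_m=[x][x+1]\cdots[x+m-1]$, and we let $\phi_m(x)$ be the function $s\mapsto[x+s]_m[x-s]_m$.

Let $\al=(\al_1,\dots,\al_6)$ have sum $2-2\nu$, and let $p\neq q$ be two indices. Define a function of $s$ by
\begin{equation}\label{V}
V_\nu(\al)=[1]_\nu\sum_{l=0}^\nu\phi_l(\al_p)\phi_{\nu-l}(\al_q)\,
\frac{\prod_{m\ne p,q}[\al_p+\al_m+l]_{\nu-l}\,[\al_q+\al_m+\nu-l]_l}
{\prod_{0\le l'\le\nu,\ l'\ne l}[l-l'][\al_p-\al_q-\nu+l+l']}.
\end{equation}
We shall see that it does not depend on $p$ and $q$. We shall also see that it equals $\an s^{2\nu}\widehat V_\nu(\al;X(s))$ for an even polynomial $\widehat V_\nu(\al;X)$ of degree at most $2\nu$.

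We attach to the weighted region $R$ the numbers
\[
r=\frac{|u|+|v|+|t|}2,\qquad n=N+r,\qquad g=\max(g_1,g_2)-1,\qquad \rho=\frac{n_++n_-+|t|-1}2,
\]
and the parameters
\begin{equation}\label{alpha}
\begin{gathered}
\al_1=\frac{c+1}2,\qquad \al_2=-\al_1-g,\qquad \al_3=\al_1+\min(g_1+a,\ g_2+b),\\
\al_4=\omega-\rho,\qquad \al_5=0,\qquad \al_6=-\omega.
\end{gathered}
\end{equation}
Since $\al_2+\al_3=1+(a+b-|u|-|v|)/2$, these six parameters have sum $2-n$. With $e_p$ denoting the $p$-th unit vector, define two polynomials by
\[
(P,Q)=\begin{cases}
\big(\widehat V_\nu(\al;X),\ X\widehat V_{\nu-1}(\al+e_5+e_6;X)\big)&\text{if $n=2\nu$,}\\
\big(\widehat V_\nu(\al+e_6;X),\ X\widehat V_\nu(\al+e_5;X)\big)&\text{if $n=2\nu+1$.}
\end{cases}
\]
The offset enters through three strings of points:
\begin{align*}
\Xi_2&=\{\sgn(u)X(\al_2+l):0\le l<|u|\},\\
\Xi_3&=\{\sgn(v)X(\al_3+l):0\le l<|v|\},\\
\Xi_4&=\{\sgn(t)X(\al_4+l):0\le l<|t|\}.
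\end{align*}
List these $2r$ points in any order as $x_1,\dots,x_r,y_1,\dots,y_r$, and put $\Psi(X)=\prod_{i=1}^r(x_i-X)(y_i-X)$. Let $s_*=\al_1$ if $u\ge0$, and $s_*=-\al_1$ otherwise. Finally, define the products
\begin{align}
h_i&=[1]_{\lfloor i/2\rfloor}[1-\omega]_{\lfloor i/2\rfloor}\prod_{1\le p<q\le4}[\al_p+\al_q]_{\lfloor i/2\rfloor}\prod_{p=1}^4[\al_p]_{\lceil i/2\rceil}[\al_p-\omega]_{\lceil i/2\rceil},\label{h}\\
C&=\frac{[\al_4-\al_1]_{n-1}}{\prod_{p\in\{2,3,5,6\}}[\al_4+\al_p]_{n-1}}\cdot
\frac{[2\al_1+1]_g[1-\al_3]_g[1-\al_3+\omega]_g[1+\omega]_g}{[1+\al_1-\al_3]_g[1+\al_1]_g[1+\al_1+\omega]_g[1-\al_1-\al_3+\omega]_g},\label{C}\\
\Lambda&=\frac{2C\,w(s_*)}{\an{\al_1}^{2n-2}\,\Psi(X(s_*))}.\notag
\end{align}

\subsection{The enumeration}

Call $R$ \emph{regular} if $\al_2+\al_3>0$ and $n\le2g+2$, and \emph{extremal} otherwise.

\begin{thm}\label{main}
For every region $R$ and every $t$ as above,
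\begin{equation}\label{maineq}
\begin{split}
\M_{k,\eta}(R)={}&\frac{T_{n_+}(U;j_0)\,T_{n_-}(-D;-j_0)}{F}\\
&\times\left|\frac{\Lambda^N\,h_0h_1\cdots h_{n-1}}{h_{n-1}^{\,r}\,\Delta(x)\Delta(y)}\,
\det_{1\le i,j\le r}\left(\frac{P(x_i)Q(y_j)-Q(x_i)P(y_j)}{x_i-y_j}\right)\right|.
\end{split}
\end{equation}
If $R$ is regular, no denominator vanishes. If $R$ is extremal, the second line is read as a limit: replace $(\al_2,\al_3,\al_4)$ by $(\al_2+\delta,\al_3+\varepsilon,\al_4-\delta-\varepsilon)$, keep $g$ and $w(s_*)$ fixed, and let first $\delta\to0$ and then $\varepsilon\to0$.
\end{thm}

At $s=\pm(\al_p+i)$, only the terms with $l\le i$ survive in \eqref{V}. (Take $q=6$ if $p\le3$, and $q=1$ if $p=4$.) So each value of $P$ or $Q$ in \eqref{maineq} is a sum of at most $\max(|u|,|v|,|t|)$ products. For fixed $(u,v,t)$, the number of terms in the formula is therefore independent of the size of the region. Rosengren's determinant has size $|u|+|v|$, while ours has size $\lceil(|u|+|v|)/2\rceil$ when $t\in\{0,1\}$.

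\begin{cor}\label{prod}
If $u,v,t\in\{-1,0,1\}$, then \eqref{maineq} is a product formula. The determinant is either empty or a quotient of products of factors $[x]$, $\an x$ and $X(x)\pm X(y)$, with $x,y$ linear in the parameters.
\end{cor}

\begin{proof}
Here $r\le1$. If $r=1$, the two points are $\pm X(\al_p)$ and $\pm X(\al_q)$ with $2\le p<q\le4$. At $s=\al_p$ the sum \eqref{V} has the single term $\prod_{m\ne p}[\al_p+\al_m]_\nu$, so the values of $P$ are products. It remains to factor the difference of two values of the odd function $Q/P$.

We use \eqref{shift} below. If $n=2\nu+1$, then $(Q/P)(X(\al_p))=X(\al_p+\nu)$. If $n=2\nu$, put $z_{pq}=\al_p+\al_q+\nu-1$, so that $z_{12}+z_{34}=z_{13}+z_{24}=z_{14}+z_{23}=\omega$. Then
\[
(P/Q)(X(\al_p))=-[\omega]\prod_{m\le4,\ m\ne p}[z_{pm}]=-[\omega]^3\an{z_{12}}\an{z_{13}}\an{z_{14}}\,X(z_{1p}).
\]
In both cases the difference has the stated form.
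\end{proof}

The regions of \cite{Ciu,Lai1} have $u^2-uv+v^2\le1$. So the limit $k\to0$ of the corollary gives the $q$-enumerations of these two families that are requested in \cite[Problem 8]{Lai3}.

\subsection{The offsets with a product formula}

Call the offset $(u,v)$ \emph{round} if there is a constant $C_0$ such that, for all regions $R$ with this offset, every prime factor of $\M(R)$ is at most $C_0\per(R)$. A simple product formula, that is, a quotient of products of hyperfactorials and linear factors as in \cite{CEKZ,Lai1}, makes the offset round. This remains true if the formula depends on the parities of the parameters.

\begin{thm}\label{round}
The offset $(u,v)$ is round if and only if $u^2-uv+v^2\le3$. More precisely:
\begin{enumerate}
\item[(a)] For the thirteen offsets $(0,0)$, $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, $\pm(1,-1)$, $\pm(2,1)$, $\pm(1,2)$, the number $\M(R)$ has a simple product formula.
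\item[(b)] Fix any other offset, and any nonempty open cone in $\{(a,c,g_1,N)\in\mathbb R_{>0}^4:N<2g_1\}$. Then the cone contains a sequence of integer points along which
\[
\frac{\text{largest prime factor of $\M(R)$}}{\per(R)}\longrightarrow\infty,
\]
however the three ferns are divided into triangles.
\end{enumerate}
\end{thm}

Part (a) recovers the product formulas of \cite{Lai1,Lai2}. The new assertion is part (b). It applies in particular to a single triangular hole. The cone in its statement shows that restricting the proportions of the hexagon to an open range does not restore a product formula.

\section{Proofs of the main results}

\subsection{Organization of the proof}

Section \ref{s:pre} quotes the results we use. In Section \ref{s:cut} we cut $R$ along $\ell$ and obtain an $N\times N$ Hankel determinant. Sections \ref{s:mom} and \ref{s:han} evaluate the Hankel determinants of an even functional perturbed by a polynomial. In Section \ref{s:comb} we show that the weight $w$ is such a perturbation, which proves Theorem \ref{main}. Section \ref{s:lim} takes the unweighted limit, and Section \ref{s:round} proves Theorem \ref{round}. The symbol $\pm$ in front of an expression stands for a sign that we do not need.

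\subsection{Preliminary results}\label{s:pre}

Put $\lambda=\mathrm i/\sqrt\kappa$. The classical formulas for Jacobi's functions \cite[Chapters 21 and 22]{WW} take the form
\begin{gather}
[x+\omega]=\lambda\an x=-[x-\omega],\qquad X(x+\omega)=\frac1{\kappa X(x)},\qquad [2x]=2X(x)X'(x)\an x^4,\label{shift}\\
\frac{[x+y][x-y]}{\an x^2\an y^2}=X(x)^2-X(y)^2,\qquad
\frac{\an{x+y}\an{x-y}}{\an x^2\an y^2}=1-\kappa^2X(x)^2X(y)^2,\label{add}\\
X(x+y)=\frac{X(x)X'(y)+X(y)X'(x)}{1-\kappa^2X(x)^2X(y)^2}.\label{snadd}
\end{gather}
Up to a constant and a Gaussian factor, $[x]$ is the odd theta function with zero lattice $\Gamma=(2K\mathbb Z+2\mathrm iK'\mathbb Z)/\eta$. In particular, $\prod_i([s+z_i]/[s])$ is $\Gamma$-periodic when $\sum z_i=0$. The constant and the Gaussian factor cancel from the following summation.

\begin{thm}[Frenkel--Turaev \cite{FT}; see {\cite[Chapter 11]{GR}}]\label{FTthm}
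Let $g\ge0$ be an integer, and suppose that $\beta_1+\dots+\beta_6=1$ and $\beta_1+\beta_2=-g$. Then
\begin{multline*}
\sum_{i=0}^g\frac{[2\beta_1+2i]}{[2\beta_1]}\prod_{p=1}^6\frac{[\beta_1+\beta_p]_i}{[1+\beta_1-\beta_p]_i}\\
=\frac{[2\beta_1+1]_g[1-\beta_3-\beta_5]_g[1-\beta_3-\beta_6]_g[1-\beta_5-\beta_6]_g}
{[1+\beta_1-\beta_3]_g[1+\beta_1-\beta_5]_g[1+\beta_1-\beta_6]_g[1-\beta_1-\beta_3-\beta_5-\beta_6]_g}.
\end{multline*}
\end{thm}

For Theorem \ref{round} we also need two results from number theory.

\begin{thm}[Hilbert; see {\cite[Chapter 9]{Lang}}]\label{Hil}
Let $\Phi\in\mathbb Q[z_1,\dots,z_j,m]$ be irreducible and of positive degree in $m$. Then $\Phi(\mathbf z,m)$ is irreducible in $\mathbb Q[m]$ for some $\mathbf z\in\mathbb Z^j$.
\end{thm}

\begin{thm}[Nagell; see Erd\H{o}s \cite{Erd} for a stronger bound]\label{Nag}
Let $f\in\mathbb Z[m]$ be irreducible over $\mathbb Q$ and of degree at least $2$. Then the largest prime factor of $f(1)f(2)\cdots f(m)$, divided by $m$, tends to infinity with $m$.
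\end{thm}

\subsection{Cutting along the axis}\label{s:cut}

\begin{lem}\label{semi}
Consider a semihexagon with $m$ rows whose longer base is at the bottom, on a line with label $j$. Remove $m$ up-pointing unit triangles from this base, at the set of positions $S$. The weighted sum of the tilings is $T_m(S;j)$.
\end{lem}

\begin{proof}
By \eqref{add} and \eqref{snadd}, the product $\big(1-\kappa^2X(\hf)^2X(s)^2\big)Y(s+\hf,j)Y(s-\hf,j)$ equals
\[
1-\kappa^2X(\hf)^2\big(X(s)^2+X(j)^2\big)+\kappa^2X(s)^2X(j)^2-2\kappa X'(\hf)X(s)X(j),
\]
which is symmetric in $s$ and $j$. Combining this symmetry with \eqref{snadd}, we get
\begin{equation}\label{tele}
\frac{X(s+\hf)}{Y(s+\hf,j)}-\frac{X(s-\hf)}{Y(s-\hf,j)}=\theta(j)\wt(s,j).
\end{equation}
We also use two consequences of Cauchy's determinant $\det(1/(1-a_ib_l))$, obtained by setting one variable equal to $0$ and subtracting columns:
\begin{align}
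\det\left(1,\frac{a_i}{1-a_ib_1},\dots,\frac{a_i}{1-a_ib_m}\right)_{i=1}^{m+1}&=\frac{\Delta(a)\Delta(b)}{\prod_{i,l}(1-a_ib_l)},\label{c1}\\
\det\left(\frac1{(1-a_ib_l)(1-a_ib_{l+1})}\right)_{i,l=1}^m&=\frac{\Delta(a)\prod_{l<l'\le m}(b_{l'+1}-b_l)}{\prod_{i\le m}\prod_{l\le m+1}(1-a_ib_l)}.\label{c2}
\end{align}

As in \cite{CLP}, a tiling is determined by its vertical lozenges. They form interlacing rows of lengths $1,2,\dots$, with the dents serving as the last row. The lemma is clear for $m=1$. Assume it for $m$, and let $S=\{s_1<\dots<s_{m+1}\}$. The required sum runs over the rows $S'$ with $s_i<s_i'<s_{i+1}$. By \eqref{c2} with $b_l=\kappa X(j+l)$, its summand is
\[
T_m(S';j+\tfrac32)\prod_{s\in S'}\wt(s,j+\tfrac32)
=\frac{\gamma_m(j+\frac32)\det\big(\wt(s_i',j+l+\hf)\big)_{i,l=1}^m}{\prod_{l<l'\le m}\kappa\big(X(j+l'+1)-X(j+l)\big)}.
\]
Sum each row of the determinant by \eqref{tele}. The result is $\prod_l\theta(j+l+\hf)^{-1}$ times the determinant \eqref{c1}, with $a_i=X(s_i)$ and $b_l=\kappa X(j+l+\hf)$. This gives $T_{m+1}(S;j)$.
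\end{proof}

\begin{lem}\label{cut}
We have $\M_{k,\eta}(R)=F^{-1}\,T_{n_+}(U;j_0)\,T_{n_-}(-D;-j_0)\,Z$, where
\[
Z=\sum_{S\subseteq\cG,\ |S|=N}\Delta(X(S))^2\prod_{s\in S}w(s)=\det_{0\le i,j<N}\Big(\sum_{s\in\cG}w(s)X(s)^{i+j}\Big).
\]
\end{lem}

\begin{proof}
Replace each removed triangle by the row of unit triangles along its horizontal side. The rest of the triangle is then filled by forced vertical lozenges, so the weighted sum is multiplied by $F$. In each tiling, the vertical lozenges that cross $\ell$ occupy an $N$-subset $S$ of $\cG$. Since $\wt(-s,-j)=\wt(s,j)$, Lemma \ref{semi} applies to the lower half after a half-turn. The tilings with a given $S$ therefore contribute
\[
T_{n_+}(U\cup S;j_0)\,T_{n_-}(-(D\cup S);-j_0)\prod_{s\in S}\wt(s,j_0).
\]
Collecting the factors that depend on $S$ gives the first expression for $Z$. The second follows from the Cauchy--Binet formula.
\end{proof}

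Since $Z>0$, it remains to show that the second line of \eqref{maineq} equals $|Z|$.

\subsection{An elliptic moment functional}\label{s:mom}

Let $\cE_d$ be the space of even entire functions $f$ for which $f(s)/\an s^{2d}$ is $\Gamma$-periodic. Equivalently, this quotient is a polynomial of degree at most $d$ in $X(s)^2$. The \emph{standard basis} of $\cE_d$ consists of the functions $[s]^{2i}\an s^{2d-2i}$ for $0\le i\le d$. By \eqref{add}, $\phi_m(x)\in\cE_m$.

If $f_0,\dots,f_d\in\cE_d$ have determinant $A$ with respect to the standard basis, then Vandermonde's formula gives
\begin{equation}\label{vand}
\det\big(f_j(z_l)\big)=\pm A\prod_{l<l'}[z_l+z_{l'}][z_l-z_{l'}].
\end{equation}
For $f_j=\phi_j(x)\phi_{d-j}(y)$ and $z_l=x+l$ the matrix is triangular, and we find
\begin{equation}\label{basis}
A=\pm\prod_{i,j\ge0,\ i+j<d}[x+y+i+j][x-y+i-j].
\end{equation}

In this subsection, $\al\in\mathbb C^6$ is any vector with sum $1-d$, and $\al_{pq}=\al_p+\al_q$. Call $\al$ \emph{admissible} if $\al_1$ and $\al_6+\omega$ are real. In that case the functions $\phi_l(\al_1)\phi_{d-l}(\al_6)$ form a basis of $\cE_d$, by \eqref{basis} and \eqref{shift}. For $\mathbf m\in\mathbb Z_{\ge0}^6$, put
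\[
\phi_{\mathbf m}(\al)=\prod_p\phi_{m_p}(\al_p),\qquad \Pi_\al(\mathbf m)=\prod_{p<q}[\al_{pq}]_{m_p+m_q}.
\]
Define a difference operator by
\[
(\cD_\al f)(s)=\frac{f(s+\hf)\prod_p[\al_p+s]-f(s-\hf)\prod_p[\al_p-s]}{[2s]}.
\]
It maps $\cE_{d-1}$ to $\cE_d$. Indeed, since $\sum\al_p+d-1=0$, the numerator divided by $\an s^{2d+4}$ is an odd elliptic function. The numerator therefore vanishes on $\frac12\Gamma$, which is the set of zeros of $[2s]$.

\begin{lem}\label{moment}
For generic or admissible $\al$, there is a unique linear functional $L_\al$ on $\cE_d$ such that
\[
L_\al(\phi_{\mathbf m}(\al))=\Pi_\al(\mathbf m)\qquad\text{whenever $|\mathbf m|=d$.}
\]
It is continuous in $\al$ at admissible points. If $\al$ is admissible and $\Pi_\al(de_6)\ne0$, then every functional that vanishes on $\cD_\al\cE_{d-1}$ is a multiple of $L_\al$.
\end{lem}

\begin{proof}
The case $d=0$ is trivial. Let $|\mathbf m|=d-1$, $\beta=\al+\mathbf m$ and $\psi=\cD_\beta1\in\cE_1$. Direct substitution gives
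\[
\cD_\al\prod_p\phi_{m_p}(\al_p+\hf)=\phi_{\mathbf m}(\al)\,\psi,\qquad \psi(\beta_p)=\prod_{q\ne p}[\beta_p+\beta_q].
\]
In the two-dimensional space $\cE_1$ we have
\[
\psi(\beta_q)\phi_1(\beta_p)-\psi(\beta_p)\phi_1(\beta_q)=[\beta_p+\beta_q][\beta_p-\beta_q]\,\psi,
\]
as one sees by evaluating at $\beta_p$ and $\beta_q$. Hence every $L$ that vanishes on $\cD_\al\cE_{d-1}$ satisfies
\begin{equation}\label{rel}
\psi(\beta_q)\,L(\phi_{\mathbf m+e_p}(\al))=\psi(\beta_p)\,L(\phi_{\mathbf m+e_q}(\al)).
\end{equation}
The numbers $\Pi_\al(\mathbf m+e_p)=\Pi_\al(\mathbf m)\psi(\beta_p)$ satisfy the same relations.

A nonzero such $L$ exists because $\dim\cE_{d-1}<\dim\cE_d$. For generic $\al$, relation \eqref{rel} shows that a multiple of it has the required values. Expanding in the basis $\phi_l(\al_1)\phi_{d-l}(\al_6)$ extends $L_\al$ continuously to admissible $\al$. Finally, if $\Pi_\al(de_6)\neq0$, then \eqref{rel} with $(p,q)=(1,6)$ determines $L$ on this basis from $L(\phi_d(\al_6))$.
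\end{proof}

The defining values show that, for $|\mathbf m|\le d$ and $f\in\cE_{d-|\mathbf m|}$,
\begin{equation}\label{Lshift}
L_\al(\phi_{\mathbf m}(\al)f)=\Pi_\al(\mathbf m)\,L_{\al+\mathbf m}(f).
\end{equation}

\begin{lem}\label{gram}
Let $\al$ be generic or admissible.
\begin{enumerate}
\item[(a)] Suppose that $d=2\nu+|\mathbf m|$, and let $f_0,\dots,f_\nu$ be the standard basis of $\cE_\nu$. Then
\[
\det\big(L_\al(\phi_{\mathbf m}(\al)f_if_j)\big)=\pm\prod_{l=0}^\nu\Big([1]_l\prod_{p<q}[\al_{pq}]_{m_p+m_q+l}\Big).
\]
\item[(b)] Suppose that $d=2\nu-1$. Then $V_\nu(\al)\in\cE_\nu$ is the same for all pairs $(p,q)$ for which \eqref{V} is defined. Its value at $\al_p$ is $\prod_{q\ne p}[\al_{pq}]_\nu$, and $L_\al(V_\nu(\al)f)=0$ for all $f\in\cE_{\nu-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity we may assume that $\al$ is generic, and by \eqref{Lshift} that $\mathbf m=0$. Write $d=\nu+\nu'$, and put
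\[
\zeta=\frac{\al_{12}+\nu}2,\qquad z_l=l+\frac{\al_1-\al_2-\nu}2,\qquad \psi_j=\phi_j(\al_3+\zeta)\phi_{\nu'-j}(\al_4+\zeta)\in\cE_{\nu'}.
\]
Since $\zeta+z_l=\al_1+l$ and $\zeta-z_l=\al_2+\nu-l$, Lemma \ref{moment} gives
\begin{multline}\label{entry}
L_\al\big(\phi_l(\al_1)\phi_{\nu-l}(\al_2)\,\phi_j(\al_3)\phi_{\nu'-j}(\al_4)\big)\\
=\psi_j(z_l)\,[\al_{12}]_\nu[\al_{34}]_{\nu'}\prod_{p\ge3}[\al_{1p}]_l[\al_{2p}]_{\nu-l}\prod_{p\ge5}[\al_{3p}]_j[\al_{4p}]_{\nu'-j}.
\end{multline}

(a) Here $\nu'=\nu$. Let $H(x)=\prod_{l=0}^\nu[x]_l$ and $J(x)=\prod_{i+j<\nu}[x+i-j]$. By \eqref{basis}, the two bases in \eqref{entry} have determinants
\[
\pm\frac{[\al_{12}]_\nu^{\nu+1}J(\al_1-\al_2)}{H(\al_{12})}\qquad\text{and}\qquad
\pm\frac{[\al_{34}]_\nu^{\nu+1}J(\al_3-\al_4)}{H(\al_{34})}.
\]
By \eqref{vand}, \eqref{basis} and the relation $\al_{34}+2\zeta=1-\nu-\al_{56}$,
\[
\det(\psi_j(z_l))=\pm H(\al_{56})J(\al_3-\al_4)\cdot H(1)J(\al_1-\al_2).
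\]
Take the determinant of \eqref{entry} and divide by the determinants of the two bases. What remains is $\pm H(1)\prod_{p<q}H(\al_{pq})$.

(b) Here $\nu'=\nu-1$. Take $(p,q)=(1,2)$ in \eqref{V}. By \eqref{entry}, the pairing of $V_\nu(\al)$ with $\phi_j(\al_3)\phi_{\nu-1-j}(\al_4)$ is a multiple of
\[
\sum_{l=0}^\nu\frac{\psi_j(z_l)}{\prod_{l'\ne l}[z_l+z_{l'}][z_l-z_{l'}]}.
\]
By \eqref{add}, this is proportional to a $\nu$-th divided difference of a polynomial of degree at most $\nu-1$ in $X^2$. So it vanishes. The same argument applies to every pair $(p,q)$.

By (a) with $\mathbf m=e_1$, the pairing between $\cE_\nu$ and $\cE_{\nu-1}$ has rank $\nu$. Hence the functions \eqref{V} for different pairs are proportional. At $\al_p$ only the term $l=0$ survives, and at $\al_q$ only the term $l=\nu$. These terms equal $\prod_{m\ne p}[\al_{pm}]_\nu$ and $\prod_{m\ne q}[\al_{qm}]_\nu$. Two pairs with a common index therefore give the same function, and so all pairs do.
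\end{proof}

\subsection{Hankel determinants}\label{s:han}

In this subsection $\al_1>0$, the numbers $\al_2$, $\al_3$ and $\al_4-\omega$ are real, $\al_5=0$, $\al_6=-\omega$, and $\sum\al_p=2-n$. Define a functional $\cL$ on polynomials of degree at most $2n-2$. It vanishes on odd polynomials, and for even $f$ it is given by
\[
\cL(f)=L_\al\big(\an s^{2n-2}f(X(s))\big).
\]
Put $\mathcal H_m(f)=\det\big(\cL(fX^{i+j})\big)_{0\le i,j<m}$.

\begin{lem}\label{hankel}
Suppose that $h_0\cdots h_{n-1}\ne0$ and $n=N+r$. For any distinct $x_1,\dots,x_r,y_1,\dots,y_r$ and $\Psi=\prod_i(x_i-X)(y_i-X)$, we have
\[
\mathcal H_N(\Psi)=\pm\frac{h_0\cdots h_{n-1}}{h_{n-1}^{\,r}\Delta(x)\Delta(y)}\det\big(\cB(x_i,y_j)\big),\qquad
\cB(x,y)=\frac{P(x)Q(y)-Q(x)P(y)}{x-y}.
\]
\end{lem}

\begin{proof}
By continuity, we may assume that $\al_1,\al_2,\al_3$ are generic.

\emph{Step 1: $\mathcal H_n(1)=\pm h_0\cdots h_{n-1}$.} The matrix splits into two blocks, one for the even powers of $X$ and one for the odd powers. Note that $\phi_1(\al_5)=-[s]^2$ and $\phi_1(\al_6)=\lambda^2\an s^2$. So both blocks are of the form in Lemma \ref{gram}(a). For $n=2\nu$ they have size $\nu$, with $\mathbf m=e_6$ and $\mathbf m=e_5$. For $n=2\nu+1$ they have sizes $\nu+1$ and $\nu$, with $\mathbf m=0$ and $\mathbf m=e_5+e_6$. In both cases there is an extra factor $\pm\lambda^{-2\nu}$.

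Now multiply the two evaluations. The pair $(p,q)=(5,6)$ contributes $\lambda^{2\nu}\prod_{i<n}[1-\omega]_{\lfloor i/2\rfloor}$. The pairs $(p,5)$ and $(p,6)$ with $p\le 4$ give the factors of \eqref{h} with subscript $\lceil i/2\rceil$. The pairs $p<q\le4$ and the factors $[1]_l$ give the rest.

\emph{Step 2.} By Step 1, the form $\cL(ff')$ on polynomials of degree less than $n$ is nondegenerate. Let $\cK(x,y)$ be its reproducing kernel. We claim that
\begin{equation}\label{christ}
\mathcal H_N(\Psi)=\mathcal H_n(1)\,\frac{\det(\cK(x_i,y_j))}{\Delta(x)\Delta(y)}.
\end{equation}
Let $\Psi_x=\prod(X-x_i)$ and $\Psi_y=\prod(X-y_i)$. Reduction modulo $\Psi_x$ shows that a list $f_1,\dots,f_r,\Psi_x,X\Psi_x,\dots,X^{N-1}\Psi_x$ has determinant $\det(f_j(x_i))/\Delta(x)$ with respect to the monomials. Form this list with $f_j=\cK(\cdot,y_j)$. Form also the corresponding list for $\Psi_y$, using the Lagrange polynomials of the nodes $y_j$. The matrix of pairings between the two lists is block triangular. Its diagonal blocks are the identity matrix and the matrix of $\mathcal H_N(\Psi)$. This proves \eqref{christ}.

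\emph{Step 3: $\cB=\pm h_{n-1}\cK$.} By parity, \eqref{Lshift} and Lemma \ref{gram}(b), we have $\cL(Pf)=\cL(Qf)=0$ whenever $\deg f\le n-2$. So $\cB(x,\cdot)$, which has degree less than $n$, is orthogonal to every polynomial of degree less than $n$ that vanishes at $x$. Thus $\cB(x,y)=\mu(x)\cK(x,y)$. Both kernels are symmetric, so $\mu$ is constant.

We compute $\mu$ at $x=-y=X(\al_1)$. Write $h_i=h_i'h_i''$, where
\[
h_i'=[\al_1]_{\lceil i/2\rceil}[\al_1-\omega]_{\lceil i/2\rceil}\prod_{q=2}^4[\al_1+\al_q]_{\lfloor i/2\rfloor}.
\]
Replacing $\al_1$ by $\al_1+1$ and multiplying by $\Pi_\al(e_1)$ turns $h_i'$ into $h_{i+2}'$. Also $x^2-X(s)^2=\phi_1(\al_1)/(\an{\al_1}^2\an s^2)$. Hence \eqref{Lshift} and Step 1, applied to $\al+e_1$, give
\[
\mathcal H_{n-1}(x^2-X^2)=\pm\an{\al_1}^{2-2n}\prod_{i=0}^{n-2}h_{i+2}'h_i''.
\]
By \eqref{christ} with $r=1$, we get
\[
\cK(x,-x)=\pm\an{\al_1}^{2-2n}\frac{h_n'}{h_1'\,h_{n-1}''}.
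\]
On the other hand, the values in Lemma \ref{gram}(b) give, for either parity of $n$,
\[
\cB(x,-x)=-\frac{P(x)Q(x)}x=\pm\an{\al_1}^{2-2n}\frac{h_n'\,h_{n-1}'}{h_1'}.
\]
Therefore $\mu=\pm h_{n-1}$. The three steps together prove the lemma.
\end{proof}

\subsection{Combined proof for regular and extremal regions}\label{s:comb}

We return to the parameters \eqref{alpha}, with $(\al_3,\al_4)$ replaced by $(\al_3+\varepsilon,\al_4-\varepsilon)$ for a small real $\varepsilon\ne0$. Let $\overline\cG$ be the set of sites with $\al_1\le|s|\le\al_1+g$. It contains $\cG$, and $X$ maps $\overline\cG\setminus\cG$ onto $\Xi_2$. Define an even function on $\overline\cG$ by $W_\al(\al_1)=1$ and
\begin{equation}\label{W}
\frac{W_\al(s+1)}{W_\al(s)}=\frac{[2s+2]}{[2s]}\prod_{p=1}^6\frac{[s+\al_p]}{[s+1-\al_p]}\qquad(\al_1\le s<\al_1+g).
\end{equation}
Comparing ratios, we see that $W_\al\,\phi_m(\al_p)$ is a constant multiple of $W_{\al+me_p}$ for $p=3,4$.

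\begin{lem}\label{discrete}
For every polynomial $f$ of degree at most $2n-2$,
\[
\sum_{s\in\overline\cG}W_\al(s)\an s^{2n-2}f(X(s))=2C\,\cL(f).
\]
\end{lem}

\begin{proof}
By parity, it suffices to show that the functional $L(f)=\sum_{s=\al_1}^{\al_1+g}W_\al(s)f(s)$ on $\cE_{n-1}$ equals $CL_\al$. By \eqref{W}, the sum $L(\cD_\al f)$ telescopes. Its two boundary terms vanish because of the factors $[\al_1-s]$ and $[\al_2+s]$. Moreover $\Pi_\al((n-1)e_6)\ne0$, since $\varepsilon\ne0$. By Lemma \ref{moment}, $L$ is a multiple of $L_\al$.

Now take $f=\phi_{n-1}(\al_4)$. Then $L(f)$ is $[\al_4+\al_1]_{n-1}[\al_4-\al_1]_{n-1}$ times the sum in Theorem \ref{FTthm} with $\beta=\al+(n-1)e_4$. Also $L_\al(f)=\prod_{p\ne4}[\al_4+\al_p]_{n-1}$. The quotient is \eqref{C}.
\end{proof}

\begin{lem}\label{perturb}
For every $s\in\cG$,
\begin{equation}\label{lim}
\lim_{\varepsilon\to0}\frac{W_\al(s)\an s^{2n-2}\,\Psi(X(s))}{\an{\al_1}^{2n-2}\,\Psi(X(s_*))}=\frac{w(s)}{w(s_*)}.
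\end{equation}
\end{lem}

\begin{proof}
We write $\doteq$ for equality up to a factor independent of $s\in\cG$. Let $\al'=\al+|v|e_3$. By \eqref{add}, we have $\phi_{|v|}(\al_3)\doteq\an s^{2|v|}\prod_{\xi\in\Xi_3}(\xi^2-X(s)^2)$. So the numerator in \eqref{lim} is proportional to
\begin{equation}\label{reg}
W_{\al'}(s)\an s^{2n-2-2|v|}\,\Upsilon(s),\qquad\text{where }
\Upsilon(s)=\frac{\prod_{\xi\in\Xi_2\cup\Xi_4}(\xi-X(s))}{\prod_{\xi\in\Xi_3}(\xi+X(s))}.
\end{equation}
For $s\in\cG$, this expression is continuous and nonzero at $\varepsilon=0$. Indeed, $\al_3+|v|>\al_1+g$, and the sites $-\sgn(v)(\al_3+l)$ lie outside the hexagon. It therefore suffices to set $\varepsilon=0$ and to prove that \eqref{reg} is proportional to $w$.

Let $w_0$ be the analogue of \eqref{w} for a symmetric configuration:
\[
w_0(s)=X'(s)\prod_{|z|<\al_1}|X(s)-X(z)|\prod_{\al_1+g<z<\al_3+|v|}\big(X(z)^2-X(s)^2\big)\prod_{j=-\rho}^{\rho}\frac1{Y(s,j)},
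\]
where $z$ runs over sites. To pass from $w_0$ to $w$, we add the fern sites $\sgn(u)(\al_2+l)$, delete the fern sites $-\sgn(v)(\al_3+l)$, and delete the factors with $j=\sgn(t)(l-\rho)$. Here $l$ runs over the same ranges as in $\Xi_2$, $\Xi_3$ and $\Xi_4$. Each added or deleted site lies on one side of the whole of $\cG$, so its factor has constant sign on $\cG$. Also $Y(s,j)\doteq X(j+\omega)-X(s)$ for $j\neq0$, by \eqref{shift}. Hence $w\doteq w_0\Upsilon$.

The function $w_0$ is even. For $s\ge\al_1$, pair $z$ with $-z$ and $j$ with $-j$, and apply \eqref{shift} and \eqref{add}. This gives
\[
w_0(s)\doteq\an s^{E}\cdot\frac{[2s]}{[s]\an s}\prod_{|z|<\al_1}[s-z]\prod_{\al_1+g<z<\al_3+|v|}[z+s][z-s]\prod_{j=-\rho}^\rho\frac1{\an{s+j}},
\]
where
\[
E=-2-c-2(\al_2+\al_3+|v|-1)+(2\rho+1)=2n-2-2|v|.
\]
When $s$ increases by $1$, the expression after $\an s^E$ is multiplied by
\[
\frac{[2s+2]}{[2s]}\cdot\frac{[s]\an s}{[s+1]\an{s+1}}\cdot\prod_{p=1}^3\frac{[s+\al_p']}{[s+1-\al_p']}\cdot\frac{\an{s-\rho}}{\an{s+1+\rho}}.
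\]
By \eqref{shift}, this is the ratio \eqref{W} for $\al'$. Thus $w_0\doteq W_{\al'}\an s^E$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{discrete} to $f=\Psi X^{i+j}$ with $0\le i,j<N$. The terms with $s\notin\cG$ vanish, because $\Psi$ vanishes on $\Xi_2$. By Lemma \ref{perturb},
\[
\lim_{\varepsilon\to0}\Lambda\,\cL(\Psi X^{i+j})=\sum_{s\in\cG}w(s)X(s)^{i+j}.
\]
Hence $Z=\lim_{\varepsilon\to0}\Lambda^N\mathcal H_N(\Psi)$.

Now introduce the second deformation parameter $\delta$. For fixed $\varepsilon$, the quantity $\Lambda^N\mathcal H_N(\Psi)$ is continuous at $\delta=0$, by Lemma \ref{moment}. For small $\delta\ne0$, it is evaluated by Lemma \ref{hankel}. Together with Lemma \ref{cut}, this proves \eqref{maineq} in its limit form for every $R$.

Suppose that $R$ is regular. The inequality $\al_2+\al_3>0$ ensures that the $2r$ points and $X(s_*)$ are distinct, and that $[1+\al_1-\al_3]_g$ and $[-\rho]_{n-1}$ are nonzero. Together with $n\le2g+2$, it also gives $h_{n-1}\neq0$. So we may simply set $\delta=\varepsilon=0$.
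\end{proof}

\subsection{The unweighted limit}\label{s:lim}

Take $t\in\{0,1\}$ and let $\eta\to0$. For real $x$ we have $[x]\to x$ and $\an x\to1$. By \eqref{shift}, each bracket that contains $\pm\omega$ is $\pm\lambda$ times a factor tending to $1$. Thus $\kappa^{2i}h_i$ and $\kappa^{1-n}C$ converge factor by factor.

Write $(x)_m$ for the rising factorial, and put $\sigma=\al_1+\al_2+\al_3$, so that $\rho=\sigma+n-2$. Let $(\beta,\beta',\beta'')$ be any ordering of $(\al_1,\al_2,\al_3)$. For $\chi\in\{0,1\}$, define
\begin{multline}\label{wilson}
P_{2\nu+\chi}(s)=s^\chi\sum_{l=0}^\nu(-1)^l\binom\nu l(\nu+\sigma+\chi-1)_l(\beta+s)_l(\beta-s)_l\\
\times(\beta+\beta'+l)_{\nu-l}(\beta+\beta''+l)_{\nu-l}(\beta+\chi+l)_{\nu-l}.
\end{multline}
The sum is a Wilson polynomial. It is the termwise limit of $\kappa^\nu$ times \eqref{V}, taken with $\al_p=\beta$, $q=6$ and fifth parameter $\chi$. Consequently $\kappa^{n-1}\cB(x,y)$ tends to
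\[
\pm\frac{P_n(x)P_{n-1}(y)-P_{n-1}(x)P_n(y)}{x-y}.
\]
The powers of $\kappa$ in \eqref{maineq} cancel because $n=N+r$.

If $t=1$, we take $y_r=X(\al_4)$, which tends to infinity. After division by $y_r^{n-1}$, the last column of the determinant tends to $\pm P_{n-1}(x_i)$ times the leading coefficient of $P_n$. For $n=2\nu+\chi$ this coefficient is $(\nu+\sigma+\chi-1)_\nu$. The factor $y_r^{n-1}$ is cancelled by $\Lambda^N$ and $\Delta(y)$.

Let $\Omega$ be the limiting determinant, normalized as follows. Divide each row or column belonging to a point $\pm(\beta+i)$, where $\beta\in\{\al_2,\al_3\}$, by the product $P_{n-1}(\beta)$. Divide the column at infinity by the leading coefficient of $P_n$. For regular $R$ we obtain
\begin{equation}\label{plain}
\M(R)=\Pi\cdot|\Omega|,
\end{equation}
where $\Pi$ is a quotient of products of nonzero elements of $\frac12\mathbb Z$, each of size $O(\per(R))$.

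Only the terms with $l\le i$ in \eqref{wilson} contribute at $s=\pm(\beta+i)$. Moreover, the odd function $G=P_n/P_{n-1}$ satisfies
\begin{equation}\label{G}
G(\beta)=\begin{cases}\beta+\nu&\text{if $n=2\nu+1$,}\\(\beta+\beta'+\nu-1)(\beta+\beta''+\nu-1)&\text{if $n=2\nu$.}\end{cases}
\end{equation}
Hence, for a fixed offset and a fixed parity of $N$, the quantity $\Omega$ is a rational function of $(\al_1,\al_2,\al_3,N)$ over $\mathbb Q$. Its denominator is built from the factors of $x_i-y_j$, $\beta$ and $(\beta+\beta')_l(\beta+\beta'')_l(\beta+\chi)_l$. These are linear in $\al_1,\al_2,\al_3$, do not involve $N$, and do not vanish for regular $R$.

Next, evaluate $L_\al$ on the basis $\phi_l(\al_1)\phi_{n-1-l}(\al_6)$. We find that $\kappa^{n-1}\cL$ tends to the functional $\cL_0$ that vanishes on odd polynomials and satisfies
\begin{equation}\label{L0}
\cL_0\big((\al_1+s)_l(\al_1-s)_l\big)=(\al_1)_l(\al_1+\al_2)_l(\al_1+\al_3)_l\,(\sigma+l)_{n-1-l}.
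\end{equation}
This functional is continuous in the parameters. Lemmas \ref{hankel} and \ref{discrete} pass to the limit $\eta\to0$ for fixed $\delta$ and $\varepsilon$. By \eqref{reg}, the quotient in \eqref{lim} is jointly continuous in $(\eta,\varepsilon)$. So the proof of Theorem \ref{main} also works at $\eta=0$, and \eqref{plain} holds for extremal regions when read as the same iterated limit.

\begin{rmk}
As a check, take $a=b=c=1$, $g_1=1$, $g_2=2$ and $N=2$. The sites $-1,1,2$ have weights $4,6,8$, so $Z=96+288+48=432$. In the limit formula, $n=3$, $r=1$, $|\Lambda|=1$ and $|h_0h_1|=18$. The polynomials are $P_2=2s^2-6$ and $P_3=3s^3-11s$, and the points are $-2$ and $3$. The determinant is $\pm24$, and $18\cdot24=432$.
\end{rmk}

\subsection{Proof of the classification}\label{s:round}

Say that a nonzero rational function \emph{splits} if it is a quotient of products of polynomials of degree at most one with rational coefficients.

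\begin{proof}[Proof of Theorem \ref{round}(a)]
We show that $\Omega$ splits for both parities of $n$. If $|u|+|v|\le1$, then $\Omega=\pm1$. If $|u|=|v|=1$, then
\[
\Omega=\pm\frac{G(\al_2)-uv\,G(\al_3)}{\al_2-uv\,\al_3},
\]
which splits by \eqref{G}.

For the offsets $\pm(2,1)$ and $\pm(1,2)$, we may take $x=(\beta,\beta+1)$ and $y=(\beta',\infty)$, up to a common sign. Let $I$ be the linear function that agrees with $G$ at $\beta$ and $\beta'$. Then
\[
\Omega=\pm\frac{P_n(\beta+1)-I(\beta+1)P_{n-1}(\beta+1)}{(\beta+1-\beta')\,P_{n-1}(\beta)}.
\]
By \eqref{G}, we have $I(s)=s+\nu$ if $n=2\nu+1$, and $I(s)=(\beta+\beta'+\nu-1)(s+\beta''+\nu-1)$ if $n=2\nu$. By \eqref{wilson},
\[
\frac{P_{2\nu+\chi}(\beta+1)}{P_{2\nu+\chi}(\beta)}=\frac1\beta\left(\beta+\chi+\frac{\nu(\nu+\sigma+\chi-1)(2\beta+1)}{(\beta+\beta')(\beta+\beta'')}\right).
\]
Substituting, we get
\[
\pm\Omega=\begin{cases}
\dfrac{\nu(\beta+1-\beta'')}{\beta(\beta+\beta')(\beta+\beta'')}&\text{if $n=2\nu+1$,}\\[3mm]
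\dfrac{(\beta+\beta'+\nu-1)(\beta''+\nu-1)}{\beta(\beta+\beta')}&\text{if $n=2\nu$.}
\end{cases}
\]

So in all thirteen cases \eqref{plain} is a quotient of products of linear factors of size $O(\per(R))$. For an extremal region the iterated limit is finite and nonzero. It is therefore obtained by replacing each vanishing factor by its coefficient of $\varepsilon$, or by its coefficient of $\delta$ if the former is zero. These coefficients are bounded integers, so the thirteen offsets are round.
\end{proof}

\begin{lem}\label{nonsplit}
If $u^2-uv+v^2\ge4$, then the rational function $\Omega$ for odd $N$ does not split.
\end{lem}

\begin{proof}
Put $N=1$, so that $n=r+1$ is fixed, and let
\[
\Psi_0(s)=\prod_{l<|u|}\big(\sgn(u)(\al_2+l)-s\big)\prod_{l<|v|}\big(\sgn(v)(\al_3+l)-s\big).
\]
The limit of Lemma \ref{hankel} holds for generic $\al_1,\al_2,\al_3$. It shows that $\cL_0(\Psi_0)/\cL_0(1)$ is $\Omega|_{N=1}$ times a function that splits.

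We determine the leading homogeneous part of this quotient. Scale $\al_1,\al_2,\al_3$ by a large common factor, and put $\tau=-\al_1\al_2\al_3/\sigma$. Since $\al_1(\al_1+\al_2)(\al_1+\al_3)/\sigma=\al_1^2-\tau$, formula \eqref{L0} and induction on $l$ give $\cL_0(s^{2l})/\cL_0(1)\sim\tau^l$. Let $x=\sgn(u)\al_2$ and $y=\sgn(v)\al_3$, where $\sgn(0)=1$. Define the polynomial $f$ by
\[
f(s^2)=\text{the even part of }(1-s/x)^{|u|}(1-s/y)^{|v|}.
\]
The leading homogeneous part is then the nonzero function $x^{|u|}y^{|v|}f(\tau)$.

Suppose that $\Omega$ splits. Its denominator does not involve $N$, so $\Omega|_{N=1}$ splits. Taking leading homogeneous parts is multiplicative, so $f(\tau)$ splits as a function of $\al_1,\al_2,\al_3$. Put $d=|u|+|v|$.

\emph{Case 1: $d\ge4$.} Over the field $\mathbb Q(x,y)$, the quantity $\tau$ is an invertible fractional linear function of $\al_1$. Hence all roots of $f$ lie in this field. The polynomial $f$ has constant term $1$ and coefficients in $\mathbb Q[1/x,1/y]$. By Gauss's lemma, $f(\tau)=\prod_i(1-c_i\tau)$ with $c_i\in\mathbb Q[1/x,1/y]$.

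Setting $x=y=1$, we conclude that the even part of $(1-s)^d$, as a polynomial in $s^2$, has only rational roots. One of its roots is
\[
-\tan^2\frac{\pi}{2d}=\frac{\cos(\pi/d)-1}{\cos(\pi/d)+1}.
\]
But $2\cos(\pi/d)$ is an algebraic integer strictly between $1$ and $2$, so it is irrational. This is a contradiction.

\emph{Case 2: $d\le3$.} Up to a common sign and the exchange of $(u,\al_2)$ with $(v,\al_3)$, the offset is $(2,0)$, $(3,0)$ or $(2,-1)$. Now $f$ is linear, and
\[
\sigma\al_2f(\tau)=\al_2(\al_2+\al_3)+\al_1\left((1-uv)\al_2-\binom{|u|}2\al_3\right).
\]
The coefficient of $\al_1$ is $\al_2-\al_3$, $\al_2-3\al_3$ or $3\al_2-\al_3$, respectively. Each of these is coprime to $\al_2(\al_2+\al_3)$. So the right-hand side is an irreducible quadratic, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}(b)]
Write $N=2N'+1$. For the fixed offset, $\mathbf z=(a,c,g_1,N')$ is related to $(\al_1,\al_2,\al_3,N)$ by an invertible affine map over $\mathbb Q$. By Lemma \ref{nonsplit}, we can write
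\[
\Omega=\frac{\Phi(\mathbf z)\,\Phi_1(\mathbf z)}{\Phi_2(\mathbf z)}
\]
with integer polynomials. Here $\Phi$ is irreducible of degree at least $2$, and $\Phi_2$ is a product of factors of degree at most one that do not vanish for regular regions.

The given cone is open. So we can choose an integer vector $\mathbf d$ such that $(d_1,d_2,d_3,2d_4)$ lies in the cone and the leading homogeneous part of $\Phi$ does not vanish at $\mathbf d$. The polynomial $\Phi(\mathbf z+m\mathbf d)$ is irreducible in $\mathbb Q[\mathbf z,m]$, since it is the image of $\Phi$ under an automorphism of this ring. As a polynomial in $m$, it has degree $\deg\Phi$ and a constant leading coefficient. By Theorem \ref{Hil}, there is an integer point $\mathbf z_0$ such that $\Phi(\mathbf z_0+m\mathbf d)$ is irreducible in $\mathbb Q[m]$, of degree at least $2$.

By Theorem \ref{Nag}, there are integers $m_i\to\infty$ and primes $\pi_i$ dividing $\Phi(\mathbf z_0+m_i\mathbf d)$ with $\pi_i/m_i\to\infty$. For large $i$, the parameters $(a,c,g_1,N)$ given by $\mathbf z_0+m_i\mathbf d$ lie in the cone. Every region $R$ with these parameters and the given offset is then regular, and has $\per(R)=O(m_i)$. All factors of $\Pi$ in \eqref{plain} and all factors of $\Phi_2$ are nonzero and of size $O(m_i)$. So for large $i$, none of them is divisible by $\pi_i$. Therefore $\pi_i$ divides $\M(R)$, and $\pi_i/\per(R)\to\infty$.
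\end{proof}

\end{document}
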